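\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{chngcntr}
\usepackage{hyperref}

\counterwithin{equation}{subsection}
\counterwithout{subsection}{section}

\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\renewcommand{\thesection}{\Roman{section}}

\newcommand{\cO}{\mathscr{O}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\widetilde{\mathcal{J}}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\bR}{\mathbf{R}}
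\newcommand{\T}{\mathsf{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Local vanishing and Hodge filtration beyond rational singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f\colon Y\to Z$ be a log resolution of an arbitrary $n$-dimensional complex variety, with exceptional divisor $E$. We show that every function annihilating $R^{n-1}f_*\cO_Y$ also annihilates $R^{n-1}f_*\Omega_Y(\log E)$, and that the second sheaf becomes a quotient of the first after passing to associated graded modules. It is an actual quotient for normal hypersurfaces, but not in general. We deduce a necessary and sufficient condition for local vanishing. We also refine the known bound on the generation level of the Hodge filtration on $\cO_X(*D)$ to a statement about annihilators at every level.
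\end{abstract}

\maketitle

\section{Introduction}

We prove the following strengthening of local vanishing, which makes no assumption on the singularities.

\begin{introtheorem}\label{thm_ann}
Let $Z$ be an irreducible complex variety of dimension $n\geq 2$. Let $f\colon Y\to Z$ be a log resolution, that is, a resolution for which the reduced exceptional divisor $E=\sum_i E_i$ has simple normal crossings. Then
$$\Ann\big(R^{n-1}f_*\cO_Y\big)\subseteq \Ann\big(R^{n-1}f_*\Omega_Y(\log E)\big).$$
\end{introtheorem}

Musta\c{t}\u{a}, Olano and Popa \cite{MOP} conjectured that $R^{n-1}f_*\Omega_Y(\log E)=0$ when $Z$ has rational singularities, and proved this for isolated and for toric singularities. Kebekus and Schnell \cite[Theorem~1.10]{KS} settled the conjecture, assuming only that $R^{n-1}f_*\cO_Y=0$. For algebraic varieties, their result is the case of Theorem~\ref{thm_ann} in which the left-hand side is the unit ideal. Later work gave vanishing theorems for forms of higher degree on hypersurfaces with large minimal exponent \cite{MP2}, on toric varieties \cite{SVV}, and on varieties with higher rational singularities \cite{Hi}. Here we keep the original sheaf and allow $R^{n-1}f_*\cO_Y$ to be nonzero.

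Theorem~\ref{thm_ann} comes from a closer comparison of the two sheaves. Fix a closed point $x\in Z$, with local ring $(R,\fm)$, and consider the $R$-modules of finite length
\begin{gather*}
M^0=(R^{n-1}f_*\cO_Y)_x,\qquad M^1=\big(R^{n-1}f_*\Omega_Y(\log E)\big)_x,\\
P=\bigoplus_{f(E_i)=\{x\}}H^{n-1}(E_i,\cO_{E_i}).
\end{gather*}
Residues give an $R$-linear map $\res\colon M^1\to P$. The exterior derivative gives a map $d\colon M^0\to M^1$, which is only $\CC$-linear. We denote by $\fa_{p/q}=\{g\in R\mid g^q\in\overline{\fa^p}\}$ the rational powers of an ideal $\fa$, where the bar stands for integral closure.

\begin{introtheorem}\label{thm_main}
For every $Z$ and $x$ as above, the following hold:
\begin{enumerate}
\item[i)] The sequence $M^0\overset{d}\longrightarrow M^1\overset{\res}\longrightarrow P\longrightarrow 0$ is exact.
\item[ii)] We have $d(\fa M^0)=\fa M^1$ for every ideal $\fa\subseteq\fm$.
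\item[iii)] If $\fa$ is $\fm$-primary, the $\fa$-adic filtrations on $M^0$ and $M^1$ extend to filtrations $(G^\lambda)_{\lambda\in\QQ_{\geq 0}}$ for which there is a surjection
$$\gr_GM^0\longrightarrow\gr_GM^1$$
of graded modules over $\bigoplus_\lambda\fa_\lambda/\fa_{>\lambda}$.
\item[iv)] We have $\dim_\CC(\fa M^1/\fb M^1)\leq\dim_\CC(\fa M^0/\fb M^0)$ for all ideals $\fb\subseteq\fa\subseteq R$.
\end{enumerate}
\end{introtheorem}

The inclusion in Theorem~\ref{thm_ann} and all the inequalities in iv) are equalities for cones; see Example~\ref{ex_cone}. The use of $d$ to compare such invariants of isolated singularities goes back to Wahl \cite{Wa} and van Straten--Steenbrink \cite{vSS}, and i) is close to their results and to the arguments in \cite{KS}. The main new point is the control of the $R$-module structure. It allows us to use Nakayama's lemma, and so to prove vanishing when $M^0$ is large.

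\begin{introtheorem}\label{thm_criterion}
With the same notation:
\begin{enumerate}
\item[i)] We have $M^1=0$ if and only if $P=0$ and $\ker(d)$ generates the $R$-module $M^0$.
\item[ii)] Suppose that the projectivized tangent cone $S$ of $Z$ at $x$ is reduced and Du Bois. Then the minimal number of generators of $M^1$ is the sum of the geometric genera of the irreducible components of $S$. In particular, $M^1=0$ if and only if all these genera are zero.
\end{enumerate}
\end{introtheorem}

Here geometric genera are computed on resolutions. Example~\ref{ex_arrangement} gives, in every dimension, isolated singularities which are not Du Bois, for which $M^0$ is arbitrarily large and yet $M^1=0$.

The simplest explanation for Theorem~\ref{thm_ann} would be that $M^1$ is itself a quotient of $M^0$. This holds for normal hypersurfaces but fails in general, so the passage to graded modules in Theorem~\ref{thm_main} cannot be avoided.

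\begin{introtheorem}\label{thm_quotient}
If $Z$ is a normal hypersurface in a smooth variety, then there is a surjection of $R$-modules $M^0\to M^1$. On the other hand, there is a normal surface singularity for which $M^1$ is not a quotient of $(M^0)^{\oplus r}$ for any $r$.
\end{introtheorem}

For hypersurfaces we can also treat forms of every degree, and the result is best stated in terms of Saito's Hodge filtration. Let $D$ be a reduced divisor, defined by a regular function, on a smooth variety $X$. Let $\cJ_p=\widetilde V^{>p}\cO_X$, for $p\geq 0$, be its microlocal multiplier ideals \cite{Sa4}, studied as higher multiplier ideals in \cite{SY}. We recall their definition in \S\ref{scn:micro}.

\begin{introtheorem}\label{thm_filtration}
If $N=\dim X$, then for $1\leq k\leq N-1$ we have
$$\cJ_{N-1-k}\cdot F_k\cO_X(*D)\subseteq F_1\cD_X\cdot F_{k-1}\cO_X(*D).$$
\end{introtheorem}

One has $\cJ_p=\cO_X$ exactly when the minimal exponent $\widetilde\alpha_D$ is greater than $p$; see \cite[(1.3.8)]{Sa4}. The case of the unit ideal is therefore the theorem of Musta\c{t}\u{a} and Popa \cite[Theorem~A]{MP2} that, for singular $D$, the Hodge filtration is generated at level $N-1-\lceil\widetilde\alpha_D\rceil$. Our proof combines their duality approach with the description of the $V$-filtration by relative logarithmic forms, as in \cite{CM}.

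The proof of Theorem~\ref{thm_main} starts from the Hodge theory of the fiber over $x$, as in \cite{MOP}, and from the Decomposition Theorem, as in \cite{KS}. These give one exact sequence. By a covering argument in the spirit of \cite{EV}, we then show that the sequence stays exact after twisting by any fractional power of an $\fm$-primary ideal. This proof uses neither Steenbrink-type vanishing nor the known cases of local vanishing.

\section{The proof for arbitrary singularities}

In this section we prove Theorems~\ref{thm_ann} and \ref{thm_main}. We may assume that $Z$ is affine, and we shrink it around $x$ when convenient.

\subsection{Preliminaries}

\begin{lemma}\label{lem_indep}
The modules $M^0$, $M^1$, $P$ and the maps $d$, $\res$ do not depend on the log resolution.
\end{lemma}

\begin{proof}
As in \cite[Lemma~1.1]{MOP}, it suffices to compare two log resolutions related by a morphism $g\colon Y'\to Y$. Pull-back gives isomorphisms $\cO_Y\simeq\bR g_*\cO_{Y'}$ and $\Omega_Y(\log E)\simeq\bR g_*\Omega_{Y'}(\log E')$, the second by \cite[Theorem~31.1(ii)]{MP1}. It commutes with $d$ and with the residues along strict transforms. Finally, $H^{n-1}(E_i,\cO_{E_i})$ is a birational invariant, and the $g$-exceptional divisors are uniruled, hence do not contribute to $P$.
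\end{proof}

Fix an $\fm$-primary ideal $\fa$, viewed as an ideal sheaf cosupported at $x$. Since we will pass to coverings, we allow morphisms that are not birational. A \emph{model} is a projective, surjective, generically finite morphism $f\colon Y\to Z$ from a smooth variety, with two properties: the ideal $\fa\cO_Y=\cO_Y(-A)$ is invertible, and the set $E$ of points that are not isolated in their fiber is a simple normal crossing divisor. The components $E_i$ of $E$ are then exactly the prime divisors whose image has dimension at most $n-2$. We write
$$A=\sum_ia_iE_i\qquad\text{and}\qquad F=A_{\rm red}=f^{-1}(x)_{\rm red}.$$
By resolution of singularities, every variety that is projective, surjective and generically finite over $Z$ is birationally dominated by a model. A birational model is a log resolution, so it can be used to compute $M^0$, $M^1$ and $P$.

For a coherent sheaf $\cG$ on a model, put $\T(\cG)=(R^{n-1}f_*\cG)_x$. The fibers of $f$ have dimension at most $n-1$, with equality for only finitely many of them. The theorem on formal functions thus gives the following properties:
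\begin{enumerate}
\item[(T1)] The functor $\T$ is right exact, and its values have finite length.
\item[(T2)] If $\cG\to\cG'$ is surjective at the generic points of $F$, then $\T(\cG)\to\T(\cG')$ is surjective.
\end{enumerate}
For (T2), note that the support of the cokernel meets $F$ in dimension at most $n-2$.

\subsection{The input from Hodge theory}

\begin{lemma}\label{lem_hodge}
On every model, the natural map $\T(\Omega_Y)\to\T\big(\Omega_Y(\log E)\vert_F\big)$ is zero.
\end{lemma}

\begin{proof}
Consider the morphism of complexes on $F$
$$\widetilde\Omega^\bullet_F:=\Omega_Y^\bullet/\Omega_Y^\bullet(\log F)(-F)\longrightarrow \mathcal C^\bullet:=\Omega_Y^\bullet(\log E)/\Omega_Y^\bullet(\log E)(-F).$$
Both have $\cO_F$ in degree $0$. It is enough to show that
\begin{equation}\label{eq_hodge}
H^{n-1}(F,\widetilde\Omega^1_F)\longrightarrow H^{n-1}(F,\mathcal C^1)
\end{equation}
is zero. Since $F$ is projective, we may use the classical topology.

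The complex $\widetilde\Omega_F^\bullet$ is a resolution of $\CC_F$, and its Hodge spectral sequence degenerates at $E_1$; see \cite[Proposition~1.5]{Fr}. Hence the maps
$$H^{n-1}(F,\CC)\to H^{n-1}(F,\cO_F)\quad\text{and}\quad H^n(F,\CC)\to\HH^n\big(F,[\cO_F\to\widetilde\Omega^1_F]\big)$$
are surjective. The first surjection shows that $d\colon H^{n-1}(F,\cO_F)\to H^{n-1}(F,\mathcal C^1)$ is zero, so that $H^{n-1}(F,\mathcal C^1)$ injects into $\HH^n(F,[\cO_F\to\mathcal C^1])$. By the second, the vanishing of (\ref{eq_hodge}) will follow once we know that $H^n(F,\CC)\to\HH^n(F,\mathcal C^\bullet)$ is zero.

Let $U=Y\smallsetminus E$. By proper base change, this last map factors through the restriction map
$$H^n(F,\CC)=(R^nf_*\CC_Y)_x\longrightarrow\big(R^nf_*\Omega_Y^\bullet(\log E)\big)_x=\big(R^n(f\vert_U)_*\CC_U\big)_x.$$
Let $\bar f\colon Y\to\overline Z$ be the birational morphism in the Stein factorization of $f$. It restricts to an open immersion $j\colon U\to\overline Z$, with $\bar f^{-1}(j(U))=U$. The Decomposition Theorem \cite{BBD} gives
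$$\bR\bar f_*\CC_Y\simeq {\rm IC}_{\overline Z}[-n]\oplus K,$$
with $K$ supported outside $j(U)$. The restriction morphism to $\bR j_*\CC_U$ vanishes on $K$ by adjunction, and ${\rm IC}_{\overline Z}[-n]$ has no cohomology sheaf in degree $n$. Therefore $R^n\bar f_*\CC_Y\to R^nj_*\CC_U$ is zero. We conclude by pushing forward along the finite morphism $\overline Z\to Z$.
\end{proof}

\subsection{Twisting by fractional divisors}

For $\lambda\in\QQ_{\geq 0}$, put
$$L_\lambda=\cO_Y(-\lceil\lambda A\rceil)\qquad\text{and}\qquad\cE_\lambda=\Omega_Y(\log E)\otimes L_\lambda.$$
We write $\lambda+$ for $\lambda+\epsilon$, where $0<\epsilon\ll 1$. If
$$I_\lambda=\{i\mid a_i>0,\ \lambda a_i\in\ZZ\},$$
then $L_{\lambda+}=L_\lambda(-\sum_{i\in I_\lambda}E_i)$. The residue maps thus give a surjection
\begin{equation}\label{eq_res}
\res_\lambda\colon\cE_\lambda/\cE_{\lambda+}\longrightarrow\bigoplus_{i\in I_\lambda}L_\lambda\vert_{E_i}.
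\end{equation}
Let $P_\lambda=\bigoplus_{i\in I_\lambda}H^{n-1}(E_i,L_\lambda\vert_{E_i})$. The key statement is the following:

\begin{proposition}\label{prop_key}
For every $\lambda\in\QQ_{\geq 0}$, the sequence
$$\T(\cE_{\lambda+})\longrightarrow\T(\cE_\lambda)\overset{\res_\lambda}\longrightarrow P_\lambda\longrightarrow 0$$
is exact.
\end{proposition}

To prove it we need to descend from a covering. In what follows, primes denote objects on $Y'$.

\begin{lemma}\label{lem_trace}
Let $\pi\colon Y'\to Y$ be a morphism of models over $Z$. For all $\mu\in\QQ_{\geq 0}$ there are morphisms
$$\cE_\mu\overset{\pi^*}\longrightarrow\bR\pi_*\cE'_\mu\overset{\tau}\longrightarrow\cE_\mu,$$
compatible with the inclusions as $\mu$ varies, whose composition is multiplication by $\deg\pi$.
\end{lemma}

\begin{proof}
We have $\pi^{-1}(E)\subseteq E'$ and $A'=\pi^*A$, hence $\pi^*\lceil\mu A\rceil\geq\lceil\mu A'\rceil$. Pull-back of forms therefore defines the first morphism. For the second, note that
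$$\cE_\mu^\vee\otimes\omega_Y=\Omega_Y^{n-1}(\log E)(\lceil\mu A\rceil-E).$$
We claim that pull-back of forms maps this sheaf to the corresponding sheaf on $Y'$. It suffices to check this at the generic point of each prime divisor $Q$ on $Y'$. If $Q\not\subseteq E'$, it is clear.

Suppose that $Q\subseteq E'$ but $\pi(Q)\not\subseteq E$. Then $\dim\pi(Q)=\dim f(\pi(Q))\leq n-2$. The pull-back of a regular $(n-1)$-form thus restricts to zero on $Q$, which means that it lies in $\Omega^{n-1}_{Y'}(\log Q)(-Q)$, as required.

Suppose now that $\pi(Q)\subseteq E$. The integers $e_i=\ord_Q(\pi^*E_i)\geq 0$ are not all zero, so
$$\sum_ie_i(\lceil\mu a_i\rceil-1)<\mu\sum_ie_ia_i=\mu\ord_Q(A').$$
The left-hand side is an integer, hence it is at most $\lceil\mu\ord_Q(A')\rceil-1$. Since logarithmic forms pull back to logarithmic forms, the claim follows.

By transposition we obtain $\cE'_\mu\to\pi^*\cE_\mu\otimes\omega_{Y'/Y}$. We define $\tau$ by pushing forward and composing with the trace $\bR\pi_*\omega_{Y'/Y}\to\cO_Y$. The endomorphism $\tau\circ\pi^*$ of the locally free sheaf $\cE_\mu$ equals $\deg\pi$ on the open set over which $\pi$ is finite and \'etale, hence everywhere.
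\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_key}]
The sheaf $\Omega_Y\otimes L_\lambda$ maps to the kernel of (\ref{eq_res}), and this map is surjective at the generic points of $F$. By (T1) and (T2), it is enough to prove that
\begin{equation}\label{eq_zero}
\T(\Omega_Y\otimes L_\lambda)\longrightarrow\T(\cE_\lambda/\cE_{\lambda+})\quad\text{is zero.}
\end{equation}

Assume first that $\lambda A$ is an integral divisor and that $L_\lambda$ is globally generated. Then $\cE_\lambda/\cE_{\lambda+}=\cE_\lambda\vert_F$. By (T1), the module $\T(\Omega_Y\otimes L_\lambda)$ is spanned by the products $s\eta$, with $s\in H^0(Y,L_\lambda)$ and $\eta\in\T(\Omega_Y)$. These map to zero by Lemma~\ref{lem_hodge}.

In general, write $\lambda=c/m$ with $c$, $m$ integers and $m>0$, and choose nonzero generators $g_1,\ldots,g_r$ of $\fa$. Take a morphism of models $\pi\colon Y'\to Y$ such that each $g_j$ has an $m$-th root $h_j$ in the function field of $Y'$. The $h_j$ are regular, since $Y'$ is normal. For the same reason, all $h_l/h_j$ are regular on the open set where $g_j$ generates $\fa\cO_{Y'}$. It follows that $\frac1mA'$ is an integral divisor and that $\cO_{Y'}(-\frac1mA')$ is generated by the $h_j$. Thus (\ref{eq_zero}) holds on $Y'$.

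Let $\eta\in\T(\cE_\lambda)$ come from $\T(\Omega_Y\otimes L_\lambda)$. Then $\pi^*\eta\in\T'(\cE'_\lambda)$ comes from $\T'(\Omega_{Y'}\otimes L'_\lambda)$, hence also from $\T'(\cE'_{\lambda+})$. Applying $\tau$, we see that $(\deg\pi)\eta$ comes from $\T(\cE_{\lambda+})$. This proves (\ref{eq_zero}).
\end{proof}

\subsection{The map $\Theta$}

From now on $f$ is a birational model. Define
$$G^\lambda M^0={\rm im}\big(\T(L_\lambda)\to M^0\big)\qquad\text{and}\qquad G^\lambda M^1={\rm im}\big(\T(\cE_\lambda)\to M^1\big),$$
and let $\gr_G^\lambda=G^\lambda/G^{\lambda+}$. For an integer $k\geq 0$, the generators of $\fa^k$ generate $L_k$, so (T1) gives
\begin{equation}\label{eq_adic}
G^kM^0=\fa^kM^0\qquad\text{and}\qquad G^kM^1=\fa^kM^1.
\end{equation}
In particular, both filtrations reach zero after finitely many jumps. The ideal $\fa_\mu$ consists of the elements of $R$ that pull back to sections of $L_\mu$, hence $\fa_\mu G^\lambda\subseteq G^{\lambda+\mu}$. Since $d(L_\lambda)\subseteq\cE_\lambda$, we also have $d(G^\lambda M^0)\subseteq G^\lambda M^1$.

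By Proposition~\ref{prop_key}, there is a well-defined surjection
$$\rho_\lambda\colon P_\lambda\longrightarrow\gr_G^\lambda M^1,\qquad\res_\lambda(\eta)\longmapsto[\eta]\quad\text{for}\quad\eta\in\T(\cE_\lambda).$$
Consider also the restriction map, weighted by the multiplicities of $A$:
$$r_\lambda\colon L_\lambda\longrightarrow\bigoplus_{i\in I_\lambda}L_\lambda\vert_{E_i},\qquad s\longmapsto(a_is\vert_{E_i})_i.$$

\begin{proposition}\label{prop_theta}
The maps $\rho_\lambda\circ\T(r_\lambda)$ induce a surjection $\Theta\colon\gr_GM^0\to\gr_GM^1$ of graded modules over $\bigoplus_\mu\fa_\mu/\fa_{>\mu}$. In degree $\lambda$, the map induced by $d$ is $\lambda\Theta$.
\end{proposition}

\begin{proof}
The map $\T(r_\lambda)$ is surjective by (T2), hence so is $\rho_\lambda\circ\T(r_\lambda)$.

Let $i\in I_\lambda$ and let $t$ be a local equation of $E_i$. Near a general point of $E_i$, a section of $L_\lambda$ has the form $s=t^{\lambda a_i}u$, and then $ds=t^{\lambda a_i}(\lambda a_iu\,dt/t+du)$. This shows that
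\begin{equation}\label{eq_euler}
\res_\lambda\circ\, d=\lambda r_\lambda.
\end{equation}
Therefore $[d\xi]=\lambda\rho_\lambda(r_\lambda\xi)$ for every $\xi\in\T(L_\lambda)$. If $\lambda>0$, it follows that $\rho_\lambda(r_\lambda\xi)$ depends only on the class of $\xi$ in $\gr^\lambda_GM^0$. This is also true for $\lambda=0$, since $\T(L_0)=M^0$ and $r_0$ vanishes on $L_{0+}$. Hence $\Theta$ is well defined and surjective.

It remains to check linearity. Let $g\in\fa_\mu$ and $\xi\in\T(L_\lambda)$, and choose $\eta\in\T(\cE_\lambda)$ with $\res_\lambda(\eta)=r_\lambda(\xi)$, so that $\Theta[\xi]=[\eta]$. We compare $\res_{\lambda+\mu}(g\eta)$ and $r_{\lambda+\mu}(g\xi)$ on each component $i\in I_{\lambda+\mu}$. If $i\in I_\lambda$, both are obtained by multiplying the $i$-th component of $r_\lambda(\xi)$ by $g$. If $i\notin I_\lambda$, then $\lceil\lambda a_i\rceil+\lceil\mu a_i\rceil>(\lambda+\mu)a_i$, so $gL_\lambda\subseteq L_{\lambda+\mu}(-E_i)$ and both are zero. Thus $\Theta[g\xi]=[g\eta]$.
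\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm_ann} and \ref{thm_main}]
Assertion iii) in Theorem~\ref{thm_main} is Proposition~\ref{prop_theta} together with (\ref{eq_adic}). The proposition also shows that $d\colon\gr_G^\lambda M^0\to\gr_G^\lambda M^1$ is surjective for $\lambda>0$. Since the filtrations are finite, descending induction gives
\begin{equation}\label{eq_strict}
d(G^\lambda M^0)=G^\lambda M^1\qquad\text{for all}\quad\lambda>0.
\end{equation}

By Proposition~\ref{prop_key} for $\lambda=0$, the map $\res\colon M^1\to P$ is surjective, with kernel $G^{0+}M^1$. This kernel contains $d(M^0)$ by (\ref{eq_euler}), and it is contained in $d(M^0)$ by (\ref{eq_strict}). This proves i).

In ii) and iv), adding a high power of $\fm$ to the ideals does not change the submodules involved. We may thus assume that every proper ideal that occurs is $\fm$-primary. Then ii) is the case $\lambda=1$ of (\ref{eq_strict}). If $\fa\subseteq\fm$, it follows from ii) that $d$ induces a surjection $\fa M^0/\fb M^0\to\fa M^1/\fb M^1$, which gives iv). If $\fa=R$ and $\fb\subseteq\fm$, we apply iii) to $\fb$ and add the dimensions in degrees $0\leq\lambda<1$.

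Finally, iv) with $\fa=\Ann(M^0)$ and $\fb=0$ gives $\Ann(M^0)\cdot M^1=0$. Since $x$ is arbitrary, Theorem~\ref{thm_ann} follows.
\end{proof}

\begin{example}\label{ex_cone}
Let $Z$ be the cone over a smooth projective variety with respect to an ample line bundle $L$, and let $Y$ be the total space of $L^{-1}$. Contraction with the Euler vector field is a surjection $\Omega_Y(\log E)\to\cO_Y$. It induces a surjection of $R$-modules $M^1\to M^0$, which is an isomorphism by Theorem~\ref{thm_main}~iv).
\end{example}

\section{The proof of the vanishing criterion}

\subsection{Proof of Theorem~\ref{thm_criterion}}

If $M^1=0$, then $P=0$ and $\ker(d)=M^0$. Conversely, suppose that $\ker(d)$ generates $M^0$. Since it is a $\CC$-subspace, this means that $M^0=\ker(d)+\fm M^0$. Theorem~\ref{thm_main} then gives $d(M^0)=\fm M^1$ and $M^1/\fm M^1\simeq P$. Assertion i) follows by Nakayama's lemma.

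For ii), let $b\colon W\to Z$ be the blow-up of $x$, so that $S$ is a Cartier divisor on $W$. A variety is Du Bois in a neighborhood of a reduced Du Bois Cartier divisor \cite[Theorem~4.1]{KoS}. After shrinking $Z$, we may therefore assume that $W$ is Du Bois. The Du Bois complex $\underline\Omega^0_{W,S}$ of the pair $(W,S)$ is then $\cO_W(-S)$; we refer to \cite{Ko} for Du Bois complexes of pairs.

Choose a birational model $f=b\circ\nu$ for the ideal $\fa=\fm$, and a closed subset $\Sigma\subsetneq W$ containing $S$, such that $\nu$ is an isomorphism over $W\smallsetminus\Sigma$ and $E^\sharp=\nu^{-1}(\Sigma)_{\rm red}$ is a simple normal crossing divisor. We have $A=\nu^*S$ and $\underline\Omega^0_{W,\Sigma}\simeq\bR\nu_*\cO_Y(-E^\sharp)$. By functoriality, the morphism induced by $\cO_Y(-E^\sharp)\subseteq\cO_Y$ factors as
\begin{equation}\label{eq_DB}
\bR\nu_*\cO_Y(-E^\sharp)\longrightarrow\cO_W(-S)\longrightarrow\bR\nu_*\cO_Y(-A)\longrightarrow\bR\nu_*\cO_Y.
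\end{equation}
By (T2), the image of $\T(\cO_Y(-E^\sharp))$ in $M^0$ is $G^{0+}M^0$. Hence (\ref{eq_DB}) gives $G^{0+}M^0=G^1M^0$. Applying $d$ and using (\ref{eq_strict}), we obtain $G^{0+}M^1=G^1M^1=\fm M^1$. In other words, $M^1/\fm M^1\simeq P$.

It remains to compute $P$. Since $S$ is a reduced Cartier divisor, $W$ is smooth at the generic points of $S$. The components of $F$ are therefore the strict transforms of the components of $S$, together with divisors $E_i$ for which $\nu(E_i)$ has codimension at least $2$. We show that $H^0(E_i,\omega_{E_i})=0$ for each $E_i$ of the second kind.

The canonical sheaf $\omega_W$ is torsion-free, satisfies $S_2$, and contains $\nu_*\omega_Y$. Hence it contains $\nu_*\omega_Y(E_i)$. On the other hand, the Grothendieck dual of the first morphism in (\ref{eq_DB}) gives an inclusion $\omega_W(S)\subseteq\nu_*\omega_Y(E^\sharp)$. As $\nu^*S\geq E_i$, local sections of $\omega_W$ have no pole along $E_i$. Thus $\nu_*\omega_Y(E_i)=\nu_*\omega_Y$. Since $R^1\nu_*\omega_Y=0$ by Grauert--Riemenschneider vanishing, the adjunction sequence gives $\nu_*\omega_{E_i}=0$. This completes the proof. \qed

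\begin{example}\label{ex_arrangement}
Let $m\geq n+2$, and let $Z\subset\CC^{n+1}$ be defined by
$$\ell_1\cdots\ell_m+h_{m+1}=0,$$
where the $\ell_j$ are general linear forms and $h_{m+1}$ is a general form of degree $m+1$. By Bertini's theorem, the origin is the only singular point. The projectivized tangent cone $S$ is a simple normal crossing union of hyperplanes, so $M^1=0$ by Theorem~\ref{thm_criterion}. The blow-up $W$ has toroidal, hence rational, singularities. Therefore $M^0/\fm M^0\simeq H^{n-1}(S,\cO_S)$, which has dimension $\binom{m-1}{n}$. Since its multiplicity exceeds $n+1$, the normal Gorenstein variety $Z$ is not log canonical, and thus not Du Bois.
\end{example}

\begin{remark}
Without a hypothesis such as the one in Theorem~\ref{thm_criterion}~ii), the vanishing of $M^1$ is not determined by the topology of the singularity. As noted in the introduction of \cite{MOP}, Saito \cite{Sa3} found a non-rational semiquasihomogeneous hypersurface singularity whose generation level is low enough to give $M^1=0$. For its quasihomogeneous part one has $M^1\neq 0$, by \cite[Theorem~0.7]{Sa3}.
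\end{remark}

\section{Hypersurfaces and a counterexample}

We now prove the two assertions in Theorem~\ref{thm_quotient}.

\subsection{The case of hypersurfaces}\label{scn:hyp}

Let $X$ be a smooth variety of dimension $N$, and let $D$ be a reduced divisor defined by $h\in\cO_X(X)$. After shrinking $X$ around $D$, we may assume that $h$ has no critical points outside $D$. Let $\pi\colon\widetilde X\to X$ be a projective log resolution of $(X,D)$ which is an isomorphism over $X\smallsetminus D$. Put $g=h\circ\pi$ and $B=(\pi^*D)_{\rm red}$.

The section $\theta=dg/g$ of $\Omega^1_{\widetilde X}(\log B)$ vanishes nowhere. The sheaves of relative logarithmic forms $\cR^p=\bigwedge^p\big(\Omega^1_{\widetilde X}(\log B)/\cO_{\widetilde X}\theta\big)$ are therefore locally free, and we have exact sequences
\begin{equation}\label{eq_rel}
0\longrightarrow\cR^p\overset{\theta\wedge}\longrightarrow\Omega_{\widetilde X}^{p+1}(\log B)\longrightarrow\cR^{p+1}\longrightarrow 0.
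\end{equation}

\begin{lemma}\label{lem_rel}
For $0\leq k\leq N-1$, the map $R^k\pi_*\cR^{N-1-k}\to R^k\pi_*\Omega_{\widetilde X}^{N-k}(\log B)$ is surjective.
\end{lemma}

\begin{proof}
By (\ref{eq_rel}), it suffices to show that $R^q\pi_*\cR^p=0$ whenever $p+q\geq N$. We argue by induction on $q$. The case $q=0$ holds because $\cR^1$ has rank $N-1$. For $q\geq 1$, consider the exact sequence
$$R^{q-1}\pi_*\cR^{p+1}\longrightarrow R^q\pi_*\cR^p\longrightarrow R^q\pi_*\Omega_{\widetilde X}^{p+1}(\log B).$$
The first term is zero by induction. The last is zero by Saito's theorem that $R^j\pi_*\Omega^i_{\widetilde X}(\log B)=0$ for $i+j>N$; see \cite[Theorem~32.1]{MP1}.
\end{proof}

\begin{proof}[Proof of the first assertion in Theorem~\ref{thm_quotient}]
Let $Z=D$ be normal, so that $N=n+1$. We take $\pi$ to be a composition of blow-ups with smooth centers over $D_{\rm sing}$, each having simple normal crossings with the total transform of $D$, as in \cite[\S10]{MOP}. Write $B=Y+B'$, where $Y$ is the strict transform of $D$. Then $f\colon Y\to Z$ is a log resolution with exceptional divisor $E=B'\vert_Y$.

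For $q\geq 1$ and $p\in\{1,2\}$ we have $R^q\pi_*\Omega^p_{\widetilde X}(\log B')=0$, by \cite[Theorem~31.1(ii)]{MP1} and \cite[Proposition~10.1]{MOP} respectively. Taking residues along $Y$ thus gives isomorphisms
$$\big(R^{n-1}\pi_*\Omega^1_{\widetilde X}(\log B)\big)_x\simeq M^0\qquad\text{and}\qquad\big(R^{n-1}\pi_*\Omega^2_{\widetilde X}(\log B)\big)_x\simeq M^1.$$
Since $R^n\pi_*\cO_{\widetilde X}=0$, the first of these modules surjects onto $(R^{n-1}\pi_*\cR^1)_x$. This in turn surjects onto the second, by Lemma~\ref{lem_rel}. All the maps are $\cO_X$-linear.
\end{proof}

\subsection{A surface for which $M^1$ is not a quotient of $M^0$}

Let $C$ be a smooth projective curve of genus at least $2$. Let $\gamma\colon C'\to C$ be the double cover defined by $\omega_C^3$ and a reduced divisor in $|\omega_C^6|$, so that $\omega_{C'}\simeq\gamma^*\omega_C^4$. Put $Y=C'\times C$ and $\sigma=\gamma\times{\rm id}\colon Y\to C\times C$. The graph of $\gamma$ is $E=\sigma^*\Delta$, where $\Delta$ is the diagonal.

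The difference map from $C\times C$ to the Jacobian of $C$ contracts $\Delta$ and no other curve. The Stein factorization of its composition with $\sigma$ is therefore a birational morphism $f\colon Y\to Z$ to a normal surface, contracting exactly $E$ to a point $x$.

\begin{proposition}\label{prop_counter}
For this singularity, there is no surjection of $R$-modules $(M^0)^{\oplus r}\to M^1$.
\end{proposition}

\begin{proof}
We work over an affine neighborhood of $x$. Let
$$\mathcal N=p_1^*\omega_{C'},\qquad\mathcal L=p_2^*\omega_C(E),\qquad\mathcal A=\mathcal N(3E).$$
Then $\mathcal N$ is a subbundle of $\Omega_Y(\log E)$, we have $\omega_Y=\mathcal N\otimes\mathcal L(-E)$, and $\mathcal L\vert_E$ is trivial. We will show that a surjection as in the statement would trivialize $\mathcal L$ on $2E$, and that this is impossible.

\emph{Step 1: some sections.} Let $\cG$ be a line bundle on $C\times C$ with $\cG\vert_\Delta\simeq\omega_C$. For $i\geq 1$ we have $H^1(\cG(-i\Delta)\vert_\Delta)=H^1(\omega_C^{i+1})=0$. By the theorem on formal functions, the sections of $\omega_C$ lift to a neighborhood of $\Delta$, and they generate $\cG$ there. Each of $\cO_Y(-E)$, $\mathcal A$ and $\mathcal A^{-1}(-2E)$ is the pull-back of such a $\cG$.

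In particular, $\fm\cO_Y=\cO_Y(-E)$. We can also choose sections $s_1$, $s_2$ of $\mathcal A$ and $t$ of $\mathcal A^{-1}(-2E)$, none of them identically zero on $E$, such that $s_1$ and $s_2$ have no common zero on $E$. The functions $g_j=ts_j\in R$ vanish to order exactly $2$ along $E$, and $g_2s_1=g_1s_2$.

\emph{Step 2: duality.} For a vector bundle $\cG$ on $Y$, put
$$\Pi(\cG)=H^0\big(Y,\cG(*E)/\cG\big)=\bigcup_{k\geq 1}H^0\big(\cG(kE)\vert_{kE}\big).$$
By Serre duality on the curves $kE$ and the theorem on formal functions, this is the Matlis dual of $R^1f_*(\cG^\vee\otimes\omega_Y)_x$. Since $\fm\cO_Y=\cO_Y(-E)$, the $k$-th term in the union is the submodule annihilated by $\fm^k$.

The dual of $M^0$ is $\Pi(\omega_Y)$. The dual of $M^1$ is $\Pi(\Omega_Y(\log E)(-E))$, which contains $\Pi(\mathcal N(-E))$. A surjection $(M^0)^{\oplus r}\to M^1$ thus gives an $R$-linear injection
$$\Pi(\mathcal N(-E))\longrightarrow\Pi(\omega_Y)^{\oplus r}.$$
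The sections $s_j$ define elements $\alpha_j\in\Pi(\mathcal N(-E))$ annihilated by $\fm^4$ but not by $\fm^3$. Hence some component $\varphi$ of the injection satisfies $\fm^3\varphi(\alpha_1)\neq 0$. The elements $\beta_j=\varphi(\alpha_j)$ are then sections of $(\mathcal A\otimes\mathcal L)\vert_{4E}$, with $\beta_1\vert_E\neq 0$ and $g_2\beta_1=g_1\beta_2$.

As a section of $\mathcal A^{-1}$, $t$ vanishes to order exactly $2$ along $E$. Since $2E$ has no embedded points, it follows that $s_2\beta_1=s_1\beta_2$ on $2E$. Therefore $\beta_1/s_1$ and $\beta_2/s_2$ glue to a section $u$ of $\mathcal L\vert_{2E}$, whose restriction to $E$ is a nonzero constant.

\emph{Step 3: the contradiction.} The trace of $u$ under the flat double cover $2E\to 2\Delta$ is a nowhere vanishing section of $p_2^*\omega_C(\Delta)\vert_{2\Delta}$. Exchanging the factors of $C\times C$, we obtain
$$p_2^*\omega_C\vert_{2\Delta}\simeq\cO_{2\Delta}(-\Delta)\simeq p_1^*\omega_C\vert_{2\Delta}.$$
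After rescaling, this isomorphism is the identity on $\Delta$, so it defines an algebraic connection on $\omega_C$. This is impossible, since $\deg\omega_C\neq 0$.
\end{proof}

This finishes the proof of Theorem~\ref{thm_quotient}.

\section{Application to the Hodge filtration}

We keep the notation of \S\ref{scn:hyp}. Saito's theory identifies $\bR\pi_*\Omega_{\widetilde X}^{N-k}(\log B)[k]$ with $\gr^F_{k-N}{\rm DR}(\cO_X(*D))$; see \cite[\S6 and \S17]{MP1}. Taking cohomology in degree $0$ gives
\begin{equation}\label{eq_gen}
R^k\pi_*\Omega_{\widetilde X}^{N-k}(\log B)\simeq\omega_X\otimes\frac{F_k\cO_X(*D)}{F_1\cD_X\cdot F_{k-1}\cO_X(*D)}.
\end{equation}

\subsection{Generation at level $N-3$}

When $D$ is normal and $N\geq 3$, the Hodge filtration is generated at level $N-3$ near $x\in D$ if and only if $M^1=0$ for $Z=D$; see \cite[Corollary~10.3]{MOP}. Theorem~\ref{thm_criterion} therefore gives:

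\begin{corollary}
Suppose that $D$ is normal, $N\geq 3$, and the projectivized tangent cone $S$ of $D$ at $x$ is reduced and Du Bois. Then $F_\bullet\cO_X(*D)$ is generated at level $N-3$ near $x$ if and only if every irreducible component of $S$ has geometric genus zero.
\end{corollary}

This applies to Example~\ref{ex_arrangement}. There $\widetilde\alpha_D\leq N/m<1$, so the bound in terms of the minimal exponent only gives level $N-2$.

\subsection{Microlocal multiplier ideals}\label{scn:micro}

Let $\cB_h=\bigoplus_{j\geq 0}\cO_X\partial_t^j\delta$ be the direct image of $\cO_X$ under the graph embedding of $h$, filtered by $F_p\cB_h=\bigoplus_{j\leq p}\cO_X\partial_t^j\delta$. Let $V^\bullet$ be its Kashiwara--Malgrange filtration, indexed so that $\partial_tt-\alpha$ is nilpotent on $\gr_V^\alpha$. The ideals $\cJ_p$ are defined by
$$\gr^F_pV^{>0}\cB_h=\cJ_p\cdot\partial_t^p\delta.$$
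Applying the operator $t-h$ shows that $\cJ_p\subseteq\cJ_{p-1}$ for $p\geq 1$.

A vector field $\xi$ on $X$ acts on $\gr^F\cB_h$ as $-\xi(h)\partial_t$. Up to shifts and signs, the graded pieces of the de Rham complex of the filtered $\cD_X$-module $V^{>0}\cB_h$ are therefore the complexes
$$K_p(h)=\big[\cJ_0\Omega_X^{N-p}\overset{dh}\longrightarrow\cJ_1\Omega_X^{N-p+1}\overset{dh}\longrightarrow\cdots\overset{dh}\longrightarrow\cJ_p\Omega_X^N\big],$$
which we place in degrees $0,\ldots,p$. The next statement is a consequence of Saito's results; compare \cite[\S2 and \S4]{CM}. We include the argument for the form in which we need it.

\begin{lemma}\label{lem_K}
For $0\leq p\leq N-1$ we have $K_p(h)\simeq\bR\pi_*\big(\omega_{\widetilde X}\otimes(\cR^p)^\vee\big)$.
\end{lemma}

\begin{proof}
By \cite[Proposition~3.3.17 and Th\'eor\`eme~5.3.1]{Sa1}, the direct image of $\cB_g$ under $\pi\times{\rm id}$ is strict for the pair of filtrations $(F,V)$, and $V$ induces the Kashiwara--Malgrange filtration on its cohomology; see also \cite[\S3]{BS}. This direct image is the sum of $\cB_h$ and of shifts of modules supported on $t=0$, and $V^{>0}$ vanishes on the latter. Hence the filtered direct image of $V^{>0}\cB_g$ is $V^{>0}\cB_h$. Graded de Rham complexes commute with proper direct images, so $K_p(h)\simeq\bR\pi_*K_p(g)$.

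Since the divisor of $g$ has simple normal crossing support, \cite[Proposition~3.5]{Sa2} gives $F_jV^{>0}\cB_g=F_j\cD_{\widetilde X}\cdot\delta$ for all $j$. Thus $\gr^FV^{>0}\cB_g$ is the image of
$$\Sym T_{\widetilde X}\longrightarrow\cO_{\widetilde X}[\partial_t],\qquad\xi\longmapsto-\xi(g)\partial_t.$$
The kernel contains the sheaf $\mathcal T=(\cR^1)^\vee$ of logarithmic vector fields annihilating $g$. We claim that a local basis of $\mathcal T$ is a regular sequence which generates the kernel.

This is clear outside $B$. At a point of $B$, take analytic coordinates with $g=y_1^{c_1}\cdots y_r^{c_r}$ and all $c_i>0$. A basis of $\mathcal T$ is given by
$$c_i^{-1}y_i\partial_i-c_1^{-1}y_1\partial_1\quad(2\leq i\leq r)\qquad\text{and}\qquad\partial_j\quad(j>r).$$
These $N-1$ elements cut out a subscheme of dimension $N+1$ in the cotangent bundle, whose part over $B$ has dimension $N$. They therefore form a regular sequence, and the quotient by them has no sections supported over $B$. This proves the claim.

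The corresponding Koszul resolution shows that the degree $p$ part of the derived tensor product of $\gr^FV^{>0}\cB_g$ with $\cO_{\widetilde X}$ over $\Sym T_{\widetilde X}$ is $\bigwedge^p\mathcal T[p]$. After tensoring with $\omega_{\widetilde X}$, this degree $p$ part is $K_p(g)[p]$. Hence $K_p(g)\simeq\omega_{\widetilde X}\otimes(\cR^p)^\vee$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_filtration}}

The assertion is clear away from $D$, so we may use the set-up of \S\ref{scn:hyp}. Let $p=N-1-k$. By (\ref{eq_gen}) and Lemma~\ref{lem_rel}, it is enough to show that $\cJ_p$ annihilates $R^k\pi_*\cR^p$. Lemma~\ref{lem_K} and Grothendieck duality give
$$R^k\pi_*\cR^p\simeq\mathscr Ext^k\big(K_p(h),\omega_X\big).$$
Now $K_p(h)$ is a subcomplex of $K'=[\Omega_X^{N-p}\to\cdots\to\Omega_X^N]$, with differential given by $dh$. This is a complex of locally free sheaves in degrees $0,\ldots,p$, so $\mathscr Ext^j(K',\omega_X)=0$ for $j\geq 1$. Since $k\geq 1$, we obtain
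$$R^k\pi_*\cR^p\simeq\mathscr Ext^{k+1}\big(K'/K_p(h),\omega_X\big).$$
The terms of $K'/K_p(h)$ are the sheaves $\Omega_X^{N-p+j}\otimes\cO_X/\cJ_j$, for $0\leq j\leq p$. All of them are annihilated by $\cJ_p$, hence so is $R^k\pi_*\cR^p$. \qed

\begin{remark}
For an arbitrary variety we have only treated $1$-forms, and the literal analogue of Theorem~\ref{thm_ann} for $2$-forms is false. Let $Z$ be the product of a line with a quadric surface cone, and let $Y$ be the product of the line with the minimal resolution $Y_0$ of the cone. Then $\cO_Y$ and $\Omega_Y(\log E)$ have no higher direct images. However, $R^1f_*\Omega_Y^2(\log E)\neq 0$, because the pull-back of $\omega_{Y_0}(E_0)$, where $E_0$ is the exceptional curve, is a direct summand of $\Omega_Y^2(\log E)$.
\end{remark}

\end{document}
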